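\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Convergence, Concentration and Merging of Bayesian Posteriors\\
with Dependent Data and Misspecified Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When all hypotheses are false and the data are dependent, existing theory gives
sufficient conditions for the posterior to approach the set of hypotheses with
the least divergence rate. Those conditions involve the unknown source, and they
do not say whether the posterior settles on one forecast. I give necessary and
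sufficient conditions, valid for every prior. The source may be any stationary
ergodic process in which each observation has a positive density given all the
others; it need not be mixing. The log-likelihoods need an integrable envelope
and summable memory, but the model need not be compact or convex, or have a best
element. Four properties turn out to be equivalent: the posterior approaches the
least divergence rate and the integrated likelihood decays at that rate; the
posterior concentrates around a single, possibly moving, point; the information
gained per observation vanishes; and successive posteriors merge. The last two
concern only the prior and the sample. The consequences include a
Blackwell--Dubins theorem for learners who are all wrong, and the exact limit of
the predictive risk. I also find the sharp rate of concentration for
conditionally Markov sources, and give a prior for which merging fails and the
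posterior has a Poisson--Dirichlet limit.
\end{abstract}

\section{Introduction}

A learner sees a time series $X_1,X_2,\ldots$, entertains a family $\Theta$ of
hypotheses about it, and turns a prior $\Pi_0$ into posteriors $\Pi_t$. Suppose
that none of the hypotheses is the law $P$ of the data. Does the posterior find
the best approximations to $P$? Could the learner tell, without knowing $P$,
whether this is happening? Will a second learner, with a different prior, come to
make the same forecasts?

The last question bears on the claim of Bayesian inference to be objective, and
its classical answers assume that the learner is right. Doob's theorem
\cite{Doob} and the merging theorem of Blackwell and Dubins \cite{BD} hold almost
surely under the learner's own law for the data, which makes the posterior a
martingale. Under a false model it is no longer a martingale. Berk \cite{Berk}
observed that it may then swing for ever between two equally wrong hypotheses.

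For IID data and a correct model, the work begun by Schwartz \cite{Schwartz}
gives sufficient conditions for consistency \cite{BSW}. There are also
characterizations of exponentially fast consistency \cite{Barron88,XR}, and a
necessary condition for inconsistency \cite{BW}, all phrased in terms of the true
distribution. For IID data and a false model there are sufficient conditions
\cite{KvdV,Zhang}, along with examples in which the posterior prefers bad
hypotheses to good ones \cite{GL,GvO}. Among finitely many equally wrong
parametric models, the posterior is known to back one at random with great
confidence \cite{YZ,HM}.

Shalizi \cite{Shalizi} took up the general problem, with dependent data and
infinite-dimensional false models. His main assumption bounds the time which
likelihoods integrated over a sieve take to approach their limits. He asked
whether a metric entropy condition could replace it, and whether such assumptions
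could be checked from data. He also conjectured a bound on the divergence of the
predictive distribution. Later results cover Gibbs processes \cite{MMN} and
generalized posteriors \cite{Miller}. The most general treatment I know is
Mildner's \cite{Mildner}, which reports a counterexample to the rate theorem of
\cite{Shalizi}. It proves almost-sure consistency and rates from a bound on the
prior mass of hypotheses whose fit is better than their long-run fit. These are
again sufficient conditions involving $P$, and in general they locate the
posterior only near a \emph{set} of good hypotheses.

This paper shows that the three opening questions are closely tied, for a large
class of sources and models and for all priors. The posterior and the integrated
likelihood have the limits sought in \cite{Shalizi} if and only if the posterior
concentrates around one point, and this happens if and only if the effect of one
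more observation dies out (Theorem \ref{thm:main}). A metric entropy condition
suffices (Corollary \ref{cor:entropy}). Whenever these properties hold, learners
with comparable priors merge (Theorem \ref{thm:merge}), and the expected
divergence of the next forecast tends to the least divergence rate (Theorem
\ref{thm:predict}). Theorem \ref{thm:rate} gives the sharp speed of
concentration. Theorem \ref{thm:general} gives a form of concentration for every
ergodic source, even when all divergences are infinite. Theorem \ref{thm:glass}
shows what failure can look like.

The main tool is an inequality comparing the posteriors from two data sets which
differ in a few places. It uses Stein's exchangeable pairs \cite{Stein}, and is
in the spirit of the Aizenman--Wehr argument that disorder prevents phases from
coexisting \cite{AW}. For IID data, several links in Theorem \ref{thm:main} have
relatives in learning theory. Stability is tied to the consistency of empirical
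risk minimization in \cite{MNPR}, and near-minimizers over Donsker classes are
shown to cluster in \cite{CR}. The spread of a posterior is related to its
over-fitting in \cite{GvO}, and Aminian et al.\ \cite{Aminian} identify the
generalization gap of a Gibbs posterior with a symmetrized divergence. Bounding
that gap by the information gained is standard \cite{Zhang,XuR}. To do without
mixing, I combine this bound with Gy\"orfi's device of averaging conditional
densities \cite{Gyorfi}. As far as I know, the equivalence itself, and
concentration and merging for dependent data, are new.

\section{Preliminaries and Notation}

The observations take values in a standard Borel space $\Xi$, which carries a
reference probability measure $\nu$. I treat them as part of a two-sided sequence
$X=(X_t)_{t\in\mathbb Z}$ with law $P$ and shift $T$, and write $X_s^t$ for
$(X_s,\ldots,X_t)$. Each $\theta$ in a measurable space $\Theta$ specifies
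conditional densities $f_\theta(x_t|x_1^{t-1})$ with respect to $\nu$, jointly
measurable in $\theta$ and the data. Integrals are written $\Pi(g)=\int g\,d\Pi$.
Put
\[
\ell_s(\theta)=\log f_\theta(X_s|X_1^{s-1}),\qquad L_t=\sum_{s=1}^t\ell_s,\qquad
Z_t=\Pi_0(e^{L_t}),\qquad d\Pi_t=Z_t^{-1}e^{L_t}\,d\Pi_0 .
\]
Kullback--Leibler divergence is $D(\cdot\|\cdot)$, and
$\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. The \emph{information gain} is
\begin{equation}\label{eq:K}
K_t=D(\Pi_t\|\Pi_0)=\Pi_t(L_t)-\log Z_t .
\end{equation}
The forecast $F_\Pi^{t,m}$ is the $\Pi_t$-mixture of the hypotheses' conditional
laws for $X_{t+1}^{t+m}$ given $X_1^t$. \emph{Posterior draws} $\theta,\theta'$
are conditionally independent given $X$, each with law $\Pi_t$. The symbols $\Pr$
and $\E$ cover both the data and such auxiliary randomness. I will often use the
Donsker--Varadhan inequality,
\begin{equation}\label{eq:DV}
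\Gamma(g)\le D(\Gamma\|\rho)+\log\rho(e^g).
\end{equation}

\subsection{Example}

Let $X_t=\cos(2\pi(U+t\omega))+\xi_t$, where $U$ is uniform on $[0,1]$, $\omega$
is irrational, and the $\xi_t$ are independent standard Gaussians, independent of
$U$. This process is stationary and ergodic, but not mixing. The hypotheses are
nonlinear autoregressions: $X_t$ is Gaussian with mean $g(X_{t-k}^{t-1})$ and
variance 1, where $g:\mathbb R^k\to[-1,1]$ and missing lags are set to zero. The
prior may live on any family of such functions, for instance regression trees or
neural networks. These families are not convex, and need not have a unique best
member.

\subsection{Assumptions}

Two assumptions concern the source and one the hypotheses. None concerns the
prior.

\begin{assumption}\label{a:erg}
The process $X$ is stationary and ergodic.
\end{assumption}

\begin{assumption}\label{a:pos}
The conditional law of $X_0$ given $(X_t)_{t\ne0}$ almost surely has a strictly
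positive density with respect to $\nu$.
\end{assumption}

This places no limit on how slowly dependence decays. It holds for Markov chains
with positive transition densities, and for any signal at all observed through
independent noise with a positive density. Something beyond ergodicity is to be
expected, since ergodicity alone does not allow even a marginal density to be
estimated \cite{AN}. Section \ref{sec:fail} shows that positivity given the past
alone would not be enough.

\begin{assumption}\label{a:model}
There are a constant $b\ge1$, a function $B\ge b$ on $\Xi$ with $\nu(B)<\infty$
and $\beta\equiv\E B(X_0)<\infty$, and a non-increasing sequence $v_r$ with
$V\equiv\sum_{r\ge0}v_r<\infty$, such that, for every $\theta$,
\begin{enumerate}
\item $-B(x_t)\le\log f_\theta(x_t|x_1^{t-1})\le b$;
\item $|\log f_\theta(x_t|x_1^{t-1})-\log f_\theta(y_s|y_1^{s-1})|\le v_rB(x_t)$
whenever the words $x_1^t$ and $y_1^s$ end in the same $r+1$ symbols.
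\end{enumerate}
\end{assumption}

For a finite or infinite word $z$, put $W(z)=\sum_{j\ge1}v_{j-1}B(z_j)$. Altering
or deleting what comes before $z$ changes the conditional log-likelihood of $z$
by at most $W(z)$.

Let $\ell^r_\theta(x_{-r}^0)=\log f_\theta(x_0|x_{-r}^{-1})$, computed as though
the record began at $x_{-r}$. These functions converge to a limit
$\ell^\infty_\theta$, and $|\ell^\infty_\theta-\ell^r_\theta|\le v_rB(x_0)$.
Define
\[
\lambda(\theta)=\E\,\ell_\theta^\infty(X_{-\infty}^0),\qquad
\lambda^*=\esssup_{\Pi_0}\lambda,\qquad J=\lambda^*-\lambda .
\]
For each fixed $\theta$, $|\E L_t(\theta)-t\lambda(\theta)|\le V\beta$. Let $p$
denote the true densities. If $h_\nu=\lim t^{-1}\E\log p(X_1^t)$ is finite, the
divergence rate of $\theta$ is $h(\theta)=h_\nu-\lambda(\theta)$. Its essential
infimum is then $h(\Theta)=h_\nu-\lambda^*$, and $J=h-h(\Theta)$ as in
\cite{Shalizi}.

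Hypotheses are compared by the Hellinger distance between their forecasts,
averaged over the past:
\[
d(\theta,\theta')^2=\int\big(e^{\ell^\infty_\theta/2}-e^{\ell^\infty_{\theta'}/2}\big)^2\,d\nu^\infty .
\]
Lemma \ref{l:agree} will show that closeness in $d$ amounts to agreement along
the actual sample path.

\subsubsection{Verification of Assumptions for the Example}

Take $\nu=N(0,2)$. Given the other observations, $X_0$ is a mixture of Gaussians,
so Assumption \ref{a:pos} holds. The log density is
$\frac12\log2-\frac12(x-g)^2+\frac14x^2$. Assumption \ref{a:model} therefore
holds with $b=1$, $B(x)=2+x^2$, $v_r=2$ for $r<k$, and $v_r=0$ for $r\ge k$.

\section{Results}

The statements are collected here, and proved in \S\S
\ref{sec:tools}--\ref{sec:fail}. Limits of random quantities are in probability.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:erg}--\ref{a:model}, for any prior, the following are
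equivalent as $t\to\infty$.
\begin{enumerate}
\item[(a)] $\Pi_t(J)\to0$ and $t^{-1}\log Z_t\to\lambda^*$.
\item[(b)] $d(\theta,\theta')\to0$ for posterior draws $\theta,\theta'$.
\item[(c)] $K_t/t\to0$.
\item[(d)] $\|\Pi_{t+1}-\Pi_t\|\to0$.
\end{enumerate}
\end{theorem}

I call the prior \emph{stable} (for $P$) when these hold. Statement (a) is the
in-probability form of the conclusions of Theorem 3 and Lemma 8 of
\cite{Shalizi}. It appears to let the posterior spread over all the best
hypotheses, but (b) says that it cannot do so.

\begin{corollary}\label{cor:entropy}
Make Assumptions \ref{a:erg}--\ref{a:model}. Suppose that, for each $\epsilon>0$
and all large $t$, some union $G_t$ of at most $e^{\epsilon t}$ $d$-balls of
radius $\epsilon$ has $\Pi_0(G_t^c)\le e^{-5\beta t}$. Then $\Pi_0$ is stable.
This covers every prior on a totally bounded model, and every prior on a sequence
$\theta_1,\theta_2,\ldots$ whose weights are $o(j^{-\gamma})$ for all $\gamma$.
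\end{corollary}

\begin{theorem}\label{thm:merge}
Make Assumptions \ref{a:erg}--\ref{a:model}. Let $\Pi_0$ be stable, and let
$\Pi_0'$ be another prior, with integrated likelihood $Z_t'$.
\begin{enumerate}
\item If $\Pi_0'$ is stable, then for all $m$, $C>1$ and $\epsilon>0$,
\[
\Pr\big(C^{-1}\le Z_t'/Z_t\le C\ \text{ and }\ \|F_\Pi^{t,m}-F_{\Pi'}^{t,m}\|>\epsilon\big)\to0 .
\]
\item If $\Pi_0'$ has a density with respect to $\Pi_0$ which is bounded away
from $0$ and $\infty$, then $\Pi_0'$ is stable, and
$\|F_\Pi^{t,m}-F_{\Pi'}^{t,m}\|\to0$ for every $m$.
\item If that density is also uniformly $d$-continuous, then
$\|\Pi_t-\Pi_t'\|\to0$. The forecasts of the whole infinite future then merge in
total variation.
\end{enumerate}
\end{theorem}

The priors in part 1 may be mutually singular. Thus, with probability tending to
one, two stable Bayesian models either agree or have an extreme Bayes factor.

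\begin{theorem}\label{thm:predict}
Under Assumptions \ref{a:erg}--\ref{a:model}, a stable prior has
$\E\log(Z_{t+1}/Z_t)\to\lambda^*$. If $h(\Theta)$ is finite, it follows that
\[
\E\,D\big(P(X_{t+1}\in\cdot\,|X_1^t)\,\big\|\,F_\Pi^{t,1}\big)\to h(\Theta).
\]
\end{theorem}

The next theorem needs neither stationarity nor ergodicity.

\begin{theorem}\label{thm:rate}
Make Assumption \ref{a:model}, with $B$ constant and $v_k=0$ for some $k\ge1$.
Suppose that, given some latent variable, $X_1^t$ is a possibly inhomogeneous
Markov chain of order $k$, with all conditional densities $p(x_s|x_1^{s-1})$ in
$[e^{-B},e^B]$. Then for every prior
\[
\E\,d(\theta,\theta')^2\le C\sqrt{\frac{1+\E K_t}{t}},
\]
where $C$ depends only on $B$ and $k$. Conversely, for $2\le n\le t$ there is an
IID example with $B=1$, $K_t\le n$ and $\E\,d(\theta,\theta')^2\ge c\sqrt{n/t}$,
where $c>0$ is absolute.
\end{theorem}

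The next one drops Assumptions \ref{a:pos} and \ref{a:model}. Let the hypotheses
be homogeneous Markov chains of order $k$, with finite and strictly positive
densities with respect to some $\sigma$-finite measure. Fix $m$, and obtain $X'$
from $X$ by redrawing $X_1^m$ from its conditional law given the other
coordinates. The probability with which $\theta$ picks out the original from the
two versions is
\[
\pi_\theta=\frac{f_\theta(X_1^{m+k}|X_{1-k}^0)}
{f_\theta(X_1^{m+k}|X_{1-k}^0)+f_\theta((X')_1^{m+k}|X_{1-k}^0)} .
\]

\begin{theorem}\label{thm:general}
In this setting, make Assumption \ref{a:erg}, and suppose that the family
$\{\pi_\theta\}$ has finite $L^1$ bracketing numbers. Then for every prior with
$Z_t<\infty$ a.s., posterior draws satisfy
$\|\pi_\theta-\pi_{\theta'}\|_{L^2}\to0$. The norm is taken over an independent
copy of $(X,X')$.
\end{theorem}

Since $0\le\pi_\theta\le1$, the bracketing condition is automatic when $\Xi$ is
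countable. It also holds when $\Theta$ is a compact metric space and the
densities are continuous in $\theta$. No moments are needed.

\begin{theorem}\label{thm:glass}
Let the $X_t$ be IID uniform on $[0,1]$, let $r_j$ be the Rademacher functions,
and let hypothesis $j\ge1$ be IID with density $1+r_j/2$. Take
$\Pi_0(j)\propto j^{-\gamma}$ with $\gamma>1$. Assumptions
\ref{a:erg}--\ref{a:model} hold and $J\equiv0$, but the ranked posterior weights
converge in law to the Poisson--Dirichlet distribution $PD(1/\gamma,0)$. If
$\Pi_0'$ doubles the relative weights of the odd $j$, then
\[
\liminf_t\Pr\big(\|F_\Pi^{t,1}-F_{\Pi'}^{t,1}\|\ge1/60\big)>0 .
\]
\end{theorem}

So no fixed polynomial rate of decay would do in Corollary \ref{cor:entropy}.

\subsection{Local Changes to the Data}\label{sec:tools}

Put $\psi(u)=e^u/(1+e^u)-1/2$. This function is odd, increasing and 1-Lipschitz,
and its range has length one. The first lemma uses none of the assumptions.

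\begin{lemma}\label{l:pair}
Let $(X,X')$ be an exchangeable pair of data sets. Let
$\Gamma^x(d\theta)\propto e^{\Phi(\theta,x)}\rho(d\theta)$ be probability
measures, with $\Phi$ real-valued, and put
$\Delta(\theta)=\Phi(\theta,X)-\Phi(\theta,X')$. Then
\[
\E\Var_{\Gamma^X}\big(\psi(\Delta)\big)\le8\,\E\,\Gamma^X\big(\psi(\Delta)\big).
\]
\end{lemma}

\textsc{Proof:} Write $\mu=\Gamma^X$ and $\mu'=\Gamma^{X'}$. On $\Theta^2$ put
$u=\Delta(\theta)-\Delta(\theta')$ and
$z=\psi(\Delta(\theta))-\psi(\Delta(\theta'))$. Since
$d\mu/d\mu'\propto e^\Delta$, swapping the two coordinates multiplies
$\mu\otimes\mu'$ by $e^{-u}$. For $u>0$ we have
$1-e^{-u}\ge\min(u,1)/2\ge z/2$. Hence
\begin{align*}
\mu(\psi(\Delta))-\mu'(\psi(\Delta))
&=\int_{u>0}z(1-e^{-u})\,d(\mu\otimes\mu')
\ge\frac14\int_{u>0}z^2(1+e^{-u})\,d(\mu\otimes\mu')\\
&=\frac14\int z^2\,d(\mu\otimes\mu')\ge\frac14\Var_\mu(\psi(\Delta)).
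\end{align*}
Exchanging $X$ and $X'$ shows that
$\E\mu'(\psi(\Delta))=-\E\mu(\psi(\Delta))$. $\Box$

For fixed $\theta$, $\psi(\Delta)$ has mean zero, so the right-hand side measures
over-fitting. The lemma says that a posterior can stay spread out only by
over-fitting.

Assumptions \ref{a:erg}--\ref{a:model} are in force from here through \S
\ref{sec:merge}. A \emph{tempered posterior} is a measure
$\Gamma\propto e^{\eta L_t}\rho$, with $0<\eta\le1$ and $\rho$ a non-random
probability. For a finite interval $I$ of positive integers, $X^I$ is $X$ with
its coordinates in $I$ replaced by fresh independent draws $Y_s\sim\nu$. For all
$t$,
\begin{equation}\label{eq:U}
\sup_\theta|L_t(\theta;X)-L_t(\theta;X^I)|\le
U_I\equiv\sum_{s\in I}\big(B(X_s)+B(Y_s)\big)+W(X_{>I}),
\end{equation}
where $X_{>I}$ is the part of $X$ after $I$. The mean of $U_I$ is finite and
depends only on the length of $I$.

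\begin{lemma}\label{l:noise}
The law of $X^I$ is equivalent to $P$. Moreover, fix $m$, and take any sequence
of tempered posteriors $\Gamma$, intervals $I$ of length $m$, and measurable sets
$A$. Let $\theta,\theta'$ be drawn from $\Gamma$, computed from $X$. Then
$\Pr((X,\theta,\theta')\in A)\to0$ if and only if
$\Pr((X^I,\theta,\theta')\in A)\to0$.
\end{lemma}

\textsc{Proof:} By Assumption \ref{a:pos}, replacing one coordinate by noise
takes $P$ to an equivalent law. Replacement also takes equivalent laws to
equivalent laws, so the first claim follows by induction. The resulting density
is positive, and by stationarity its distribution does not depend on the position
of $I$. Therefore $\Pr((X,\theta,\theta')\in A)\to0$ if and only if
$\Pr((X^I,\tilde\theta,\tilde\theta')\in A)\to0$, where
$\tilde\theta,\tilde\theta'$ are drawn from $\Gamma$ computed from $X^I$. Given
$X$ and the noise, Eq.\ \ref{eq:U} shows that the laws of $(\theta,\theta')$ and
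$(\tilde\theta,\tilde\theta')$ are within a factor $e^{4U_I}$ of each other.
This factor is bounded in probability. $\Box$

\begin{lemma}\label{l:agree}
Let $\theta$ be a posterior draw. Let $\theta''$ be either a second posterior
draw, or $c_t(\theta)$ for non-random measurable maps $c_t:\Theta\to\Theta$. The
following are equivalent.
\begin{enumerate}
\item $d(\theta,\theta'')\to0$.
\item $\ell_{s}(\theta)-\ell_{s}(\theta'')\to0$ for some sequence
$s=s_t\to\infty$.
\item $\E|\ell_{s}(\theta)-\ell_{s}(\theta'')|\to0$ for every such sequence.
\end{enumerate}
If these hold for a second posterior draw, then 3 also holds for $\theta''$ drawn
from any random probability measure at most $C_t\Pi_t$, where the random
constants $C_t$ are bounded in probability.
\end{lemma}

\textsc{Proof:} Let $Y\sim\nu^\infty$ be independent of everything else. Since
$-B(Y_0)\le\ell^\infty_\theta(Y)\le b$, statement 1 is equivalent to
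$\ell^\infty_\theta(Y)-\ell^\infty_{\theta''}(Y)\to0$. Since
$|\ell^\infty_\theta-\ell^r_\theta|\le v_rB$ and $v_r\to0$, this is equivalent to
\[
\Pr\big(|\ell^r_\theta-\ell^r_{\theta''}|(Y_{-r}^0)>2v_rB(Y_0)+\epsilon\big)\to0
\qquad\text{for all }r\text{ and }\epsilon>0 .
\]
In the same way, for any given $s_t\to\infty$, the convergence in 2 is equivalent
to this display with $X_{s-r}^s$ in place of $Y_{-r}^0$. Lemma \ref{l:noise},
with $I=[s-r,s]$, makes the two displays equivalent. Convergence in mean follows
from the bound $2B(X_s)$. For the last claim, an event of probability $q$ for two
posterior draws has probability at most $cq+\Pr(C_t>c)$ for the new pair, for
every $c$. $\Box$

\subsection{Ergodic Averages at Data-Dependent Hypotheses}

The ergodic theorem applies to a fixed hypothesis. The next lemma extends it to
hypotheses which carry little information about the data being averaged.

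\begin{lemma}\label{l:erg}
Let $\Gamma$ be a probability measure on $\Theta$ determined by $X$, and let
$\rho$ be a non-random one.
\begin{enumerate}
\item For each $m$ there is a sequence $\epsilon_m(t)\to0$, depending only on $P$
and $\nu$, with the following property. For every jointly measurable family
$\phi_\theta:\Xi^m\to[-1,1]$, with means $P\phi_\theta$,
\[
\E\,\Gamma\Big|\frac1t\sum_{s=1}^t\phi_\theta(X_s^{s+m-1})-P\phi_\theta\Big|
\le\sqrt{\frac{2m(\E D(\Gamma\|\rho)+\log2)}{t}}+\epsilon_m(t).
\]
\item If $\Gamma$ and $\rho$ vary with $t$ and $\E D(\Gamma\|\rho)=o(t)$, then
$\E\,\Gamma|L_t/t-\lambda|\to0$.
\item There are $\kappa_m\to0$ such that, whenever $I$ has length $m$ and a
random $\theta$ is conditionally independent of $X_I$ given $X_{I^c}$,
\[
\Big|\E\Big[\frac1m\sum_{s\in I}\ell_s(\theta)-\lambda(\theta)\Big]\Big|\le\kappa_m .
\]
\end{enumerate}
\end{lemma}

\textsc{Proof:} By Lemma \ref{l:noise}, the window $X_s^{s+m-1}$ has a
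conditional density $q_s$ given its past, and a conditional density $\hat q_s$
given all other coordinates. For almost every $y\in\Xi^m$, the sequence $q_s(y)$
is stationary and ergodic, with mean $p(y)$. So
$\E|t^{-1}\sum_sq_s(y)-p(y)|$ tends to zero, and it is at most $2p(y)$. By
dominated convergence,
\begin{equation}\label{eq:dens}
\epsilon_m(t)\equiv\E\Big\|\frac1t\sum_{s=1}^tq_s-p\Big\|_{L^1(\nu^m)}\to0 .
\end{equation}
The same holds for $\hat q_s$.

For part 1, put
$M_\theta=\sum_s[\phi_\theta(X_s^{s+m-1})-\int\phi_\theta q_s\,d\nu^m]$. Grouping
the $s$ by their residues modulo $m$ writes this as a sum of $m$ martingales. The
Hoeffding--Azuma and H\"older inequalities give
$\E e^{a|M_\theta|}\le2e^{ma^2t/2}$ for fixed $\theta$ and $a>0$. By Eq.\
\ref{eq:DV} and Jensen's inequality,
\[
a\,\E\,\Gamma|M_\theta|\le\E D(\Gamma\|\rho)+\log2+ma^2t/2 .
\]
Optimize over $a$, and add Eq.\ \ref{eq:dens}.

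For the other parts, take $\phi_\theta=\ell^r_\theta\mathbf 1\{B(x_0)\le c\}$,
which is bounded by $c$. For $s>r$, both
$\E\sup_\theta|\ell_s(\theta)-\phi_\theta(X_{s-r}^s)|$ and
$\sup_\theta|\lambda(\theta)-P\phi_\theta|$ are at most
$v_r\beta+\E[B(X_0);B(X_0)>c]$. This is small for large $r$ and $c$, so part 2
follows from part 1.

In part 3, each window of length $r+1$ inside $I$ has conditional density
$\E[\hat q_s|X_{I^c}]$ given $(X_{I^c},\theta)$. By Jensen's inequality, the
average of these $m-r$ densities is, in expected $L^1$ norm, at least as close to
$p$ as the average of the $\hat q_s$ is. The first $r$ sites of $I$ contribute at
most $2r\beta/m$. Let $m\to\infty$, and then $r,c\to\infty$. $\Box$

Let $A=\{J<\epsilon\}$ and $\rho=\Pi_0(\cdot|A)$. Jensen's inequality gives
$\log Z_t\ge\log\Pi_0(A)+\rho(L_t)$. Part 2, with $\Gamma=\rho$, then yields the
usual lower bound on the integrated likelihood (cf.\ \cite[Lemma 3]{Shalizi}):
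\begin{equation}\label{eq:lower}
\E\big(\lambda^*-t^{-1}\log Z_t\big)_+\to0 .
\end{equation}
In view of Eq.\ \ref{eq:K}, statement (c) will follow whenever we can show that
\begin{equation}\label{eq:fit}
\limsup_t\,t^{-1}\E\,\Pi_t(L_t)\le\lambda^* .
\end{equation}
Note also that $K_t/t$ and $|\log Z_t|/t$ are at most
$2t^{-1}\sum_{s\le t}B(X_s)$, and that $J$ and $d$ are bounded. So the limits in
Theorem \ref{thm:main} hold in probability if and only if they hold in mean.

\subsection{Concentration from Small Information Gain}

The first lemma here says that two hypotheses must be close if their likelihood
ratio is nearly constant over long words.

\begin{lemma}\label{l:ident}
For all $\epsilon,C>0$ there are $m$ and $\delta>0$ with the following property.
Given hypotheses $\theta,\theta'$, put $\Lambda=\log(f_\theta/f_{\theta'})$ on
$\Xi^m$. If
\[
\nu^{2m}\big\{(y,y'):|\Lambda(y)-\Lambda(y')|>C+2W(y)+2W(y')\big\}\le\delta,
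\]
then $d(\theta,\theta')\le\epsilon$.
\end{lemma}

\textsc{Proof:} Let $F,F'$ be the two laws on $\Xi^m$. Then
\[
D(F\|F')+D(F'\|F)=\iint(\Lambda(y)-\Lambda(y'))\,F(dy)F'(dy').
\]
Under either law, each coordinate has density at most $e^b$. So the pairs outside
the exceptional set contribute at most $C+4Ve^b\nu(B)$. The exceptional set
contributes at most the $\nu^{2m}$-integral over it of
$2e^{2bm}\sum_j(B(y_j)+B(y_j'))$. For each $m$, choose $\delta$ to make this at
most 1. Then
\begin{equation}\label{eq:jeff}
D(F\|F')\le C+4Ve^b\nu(B)+1 .
\end{equation}

Now suppose that $d(\theta,\theta')>\epsilon$. Cutting the past down to $r$
symbols moves a forecast by Hellinger distance at most $u_r$, where
$u_r^2=e^b\nu(\min(1,v_rB)^2)\to0$. Fix $r$ with $4u_r\le\epsilon/2$. For
$z\in\Xi^r$, let $H(z)$ be the Hellinger distance between $f_\theta(\cdot|z)$ and
$f_{\theta'}(\cdot|z)$, and put $g=(H-2u_r)_+$. Then $g^2\le2$ and
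$\nu^r(g^2)\ge\epsilon^2/4$.

Under $F$, any $r$ consecutive coordinates have density at least
$\exp\{-\sum_jB(z_j)\}$. Divergence dominates squared Hellinger distance, so the
chain rule gives
\[
D(F\|F')\ge(m-r)\int g^2e^{-\sum_jB(z_j)}\,d\nu^r\ge(m-r)\,e^{-c}\epsilon^2/8,
\]
where $c$ is chosen so that $\nu^r(\sum_jB(z_j)>c)\le\epsilon^2/16$. Neither $r$
nor $c$ depends on $m$, $\theta$ or $\theta'$. For large $m$ this contradicts
Eq.\ \ref{eq:jeff}. $\Box$

\begin{lemma}\label{l:conc}
For all $\eta\in(0,1]$ and $\epsilon>0$ there are $\delta>0$ and $t_0$ with the
following property. If $t\ge t_0$, and a tempered posterior
$\Gamma\propto e^{\eta L_t}\rho$ has $\E D(\Gamma\|\rho)\le\delta t$, then two
draws from $\Gamma$ satisfy $\E\,d(\theta,\theta')\le\epsilon$.
\end{lemma}

\textsc{Proof:} It suffices to show that $d(\theta,\theta')\to0$ along any
sequence of times $t\to\infty$ and priors $\rho$ for which
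$\E D(\Gamma\|\rho)=o(t)$. Put $\Lambda_t(x)=L_t(\theta;x)-L_t(\theta';x)$, and
write $x^{i\to y}$ for $x$ with $x_i$ replaced by $y$.

\emph{Changing one observation.} Let $q$ be the conditional density of Assumption
\ref{a:pos}, and put
\[
a(x,y)=\min\{1,\;q(y|x_{\ne0})/q(x_0|x_{\ne0})\}.
\]
The measure $a(x,y)P(dx)\nu(dy)$ is unchanged by swapping $x_0$ and $y$. Draw
$Y\sim\nu$, and let $X'=X^{i\to Y}$ with probability $a_i=a(T^iX,Y)$, and $X'=X$
otherwise. This Metropolis step makes $(X,X')$ exchangeable. With
$\Delta_i(\theta)=L_t(\theta;X)-L_t(\theta;X^{i\to Y})$, Lemma \ref{l:pair} gives
\begin{equation}\label{eq:stein}
\frac1t\sum_{i=1}^t\E\,a_i\big[\psi(\eta\Delta_i(\theta))-\psi(\eta\Delta_i(\theta'))\big]^2
\le\frac{16}t\sum_{i=1}^t\E\,a_i\psi(\eta\Delta_i(\theta)).
\end{equation}

To bound the right side, approximate each factor by a function of finitely many
coordinates. With $x'=x^{0\to y}$, define
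\begin{equation}\label{eq:Dr}
\Delta^r_\theta(x_{-r}^r,y)=\sum_{j=0}^r\big[\ell^r_\theta(x_{j-r}^j)-\ell^r_\theta((x')_{j-r}^j)\big].
\end{equation}
For $r<i\le t-r$ and all $\theta$,
\[
|\Delta_i(\theta)-\Delta^r_\theta(X_{i-r}^{i+r},Y)|
\le v_r\Big(B(Y)+2\sum_{j=0}^rB(X_{i+j})\Big)+\sum_{j>r}v_{j-1}B(X_{i+j}).
\]
The mean $w_r$ of this bound tends to zero, because a monotone summable sequence
has $rv_r\to0$. Let $a^r=\E[a(X,Y)|X_{-r}^r,Y]$. By martingale convergence,
$e_r=\E|a-a^r|\to0$.

Put $\phi_\theta(x_{-r}^r)=\int a^r\psi(\eta\Delta^r_\theta)\,\nu(dy)$. The swap
of $x_0$ and $y$ reverses the sign of $\Delta^r_\theta$, so
$a\psi(\eta\Delta^r_\theta)$ has mean zero, and $|P\phi_\theta|\le e_r$ for every
$\theta$. By part 1 of Lemma \ref{l:erg}, the right side of Eq.\ \ref{eq:stein}
has limit superior at most $16(w_r+2e_r)$. Since $r$ is arbitrary, both sides
tend to zero.

The weight $a_i$ is strictly positive, with a law which does not depend on $i$.
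Also $|\Delta_i|\le U_{\{i\}}$, which is bounded in probability, and $\psi'$ is
bounded below on compact sets. It follows that
\begin{equation}\label{eq:single}
\frac1t\sum_{i=1}^t\E\,g_i(X,\theta,\theta')\to0,\qquad
g_i(x,\theta,\theta')\equiv\int\min\{1,|\Lambda_t(x)-\Lambda_t(x^{i\to y})|\}\,\nu(dy).
\end{equation}

\emph{Changing a block.} Fix $m$. By Eq.\ \ref{eq:single}, there are intervals
$I\subset[1,t]$ of length $m$ with $\sum_{i\in I}\E g_i(X,\theta,\theta')\to0$.
By Lemma \ref{l:noise}, each of these $g_i$ still tends to zero when the sites of
$I$ before $i$ have been replaced by noise. Replacing the sites one at a time
therefore shows that $\Lambda_t(X^I)-\Lambda_t(X)\to0$.

Apply this to two independent noise blocks $Y,Y'\sim\nu^m$. Up to an error of at
most $W(Y)+W(X_{>I})$, the log-likelihood $L_t(\theta;X^I)$ is
$\log f_\theta(Y)$ plus terms which do not involve $Y$. So, with $\Lambda$ as in
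Lemma \ref{l:ident},
\begin{equation}\label{eq:block}
\Pr\big(|\Lambda(Y)-\Lambda(Y')|>1+4W(X_{>I})+2W(Y)+2W(Y')\big)\to0 .
\end{equation}

\emph{Conclusion.} Given $\epsilon'>0$, choose $C$ with
$\Pr(1+4W(X_1^\infty)>C)\le\epsilon'$. Take $m$ and $\delta'$ from Lemma
\ref{l:ident} for $\epsilon'$ and $C$. With probability tending to one, the event
in Eq.\ \ref{eq:block} has conditional probability at most $\delta'$ given
$(X,\theta,\theta')$. Hence
$\limsup\Pr(d(\theta,\theta')>\epsilon')\le\epsilon'$. $\Box$

\subsection{Equivalence of Convergence and Concentration}

The route from (a) to the other statements goes through coverings.

\begin{lemma}\label{l:cover}
Suppose that for each $\epsilon>0$ there are non-random sets $G_t$, each a union
of at most $e^{\epsilon t}$ balls of radius $\epsilon$, with
$\limsup\E\,\Pi_t(G_t^c)\le\epsilon$. Then (c) holds.
\end{lemma}

\textsc{Proof:} Let $\epsilon=\epsilon_t$ decrease to zero slowly. After doubling
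the radii, we may take the centers in $\{\lambda\le\lambda^*\}$, a set of prior
probability one. Let $c_t(\theta)$ be the center of the first ball containing
$\theta$, or the first center if there is no such ball. A posterior draw has
$d(\theta,c_t(\theta))\to0$. Lemma \ref{l:agree}, applied to the worst
$s\in[\sqrt t,t]$, gives $\E|L_t(\theta)-L_t(c_t(\theta))|=o(t)$.

The conditional law of $c_t(\theta)$ given $X$ has divergence at most
$\epsilon_tt$ from the uniform law on the centers. By part 2 of Lemma
\ref{l:erg}, $\E L_t(c_t(\theta))\le t\lambda^*+o(t)$. This proves Eq.\
\ref{eq:fit}. $\Box$

\begin{lemma}\label{l:necess}
Statement (a) implies the hypothesis of Lemma \ref{l:cover}.
\end{lemma}

The idea is to use part of the expected posterior at time $t$ as a prior for a
much longer sample. If it contained too many distinct good hypotheses, the
luckiest of them would make the integrated likelihood too large.

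\textsc{Proof:} Let $E_t=\{\sum_{s\le t}B(X_s)\le2\beta t\}$, so that
$\Pr(E_t)\to1$. On $E_t$,
\begin{equation}\label{eq:dom}
\Pi_t\le e^{4\beta t}\,\Pi_0 .
\end{equation}
Define the non-random measure $\mu_t(A)=\E[\Pi_t(A);E_t]$. By (a), there are
$j_t\to0$ with $\mu_t(J\le j_t)\to1$.

Fix $\epsilon\in(0,1)$ and put $\eta=\epsilon/(60\beta)<1/2$. Take $\delta$ from
Lemma \ref{l:conc} for $\eta$ and $\epsilon/6$. Fix an integer
$M\ge9\beta\eta/\delta$, and put $N=Mt$. Consider any measurable
$A\subset\{J\le j_t\}$ with $\mu_t(A)\ge\epsilon$. Let $\rho=\mu_t(\cdot|A)$,
$\Gamma\propto e^{\eta L_N}\rho$, and $D=D(\Gamma\|\rho)$.

Jensen's inequality gives $D\le\eta\Gamma(L_N)-\eta\rho(L_N)$, so
\[
\E\,\Gamma(L_N)\ge\eta^{-1}\E D+N(\lambda^*-j_t)-V\beta .
\]
Since $\rho\le\epsilon^{-1}e^{4\beta t}\Pi_0$, Eq.\ \ref{eq:DV} gives
\[
\log Z_N\ge\Gamma(L_N)-D(\Gamma\|\Pi_0)\ge\Gamma(L_N)-D-4\beta t+\log\epsilon .
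\]
By (a), $\E\log Z_N=N\lambda^*+o(t)$. Combining these facts,
$(\eta^{-1}-1)\E D\le4\beta t+o(t)$, uniformly in $A$. For large $t$, then,
$\E D\le9\beta\eta t\le\delta N$, and Lemma \ref{l:conc} gives
$\E(\Gamma\otimes\Gamma)(d)\le\epsilon/6$.

By Markov's inequality, some realization of the data has both $D\le27\beta\eta t$
and $(\Gamma\otimes\Gamma)(d)\le\epsilon/2$. For this realization, some ball $O$
of radius $\epsilon$ has $\Gamma(O)\ge1/2$. Since
$D\ge\Gamma(O)\log(1/\rho(O))-\log2$, we get $\rho(O)\ge e^{-54\beta\eta t}/4$.
Thus $\mu_t(A\cap O)\ge e^{-\epsilon t}$ for all large $t$, uniformly in $A$.

Start from $A=\{J\le j_t\}$, and remove such balls one by one until
$\mu_t(A)<\epsilon$. This takes at most $e^{\epsilon t}$ steps, and the union
$G_t$ of the balls has $\E\,\Pi_t(G_t^c)\le\epsilon+o(1)$. $\Box$

\medskip
\textsc{Proof of Theorem \ref{thm:main}:} Lemmas \ref{l:necess} and
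\ref{l:cover} show that (a) implies (c). Lemma \ref{l:conc}, with $\eta=1$ and
$\rho=\Pi_0$, shows that (c) implies (b).

\emph{(c) implies (a).} By Eq.\ \ref{eq:K} and part 2 of Lemma \ref{l:erg},
$t^{-1}\log Z_t=\lambda^*-\Pi_t(J)+o(1)$ in mean. Since $\Pi_t(J)\ge0$, Eq.\
\ref{eq:lower} gives both limits in (a).

\emph{(b) implies (c).} Fix $m$, and cut $[\sqrt t,t]$ into intervals $I$ of
length $m$, discarding fewer than $m$ sites. For each $I$, draw $\theta_I$ from
the posterior computed from $X^I$. That posterior is at most $e^{2U_I}\Pi_t$. By
Lemma \ref{l:agree}, applied along the worst choices of $I$ and $s$,
$\E|\ell_s(\theta)-\ell_s(\theta_I)|\to0$ uniformly over $I$ and $s\in I$. But
$\theta_I$ is conditionally independent of $X_I$ given $X_{I^c}$, so
$\E\sum_{s\in I}\ell_s(\theta_I)\le m(\lambda^*+\kappa_m)$. Summing over $I$
gives $\limsup t^{-1}\E\,\Pi_t(L_t)\le\lambda^*+\kappa_m$. Let $m\to\infty$ to
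get Eq.\ \ref{eq:fit}.

\emph{(b) is equivalent to (d).} We have
\[
\|\Pi_{t+1}-\Pi_t\|=\tfrac12\,\Pi_t\big|e^{\ell_{t+1}}/\Pi_t(e^{\ell_{t+1}})-1\big| .
\]
Here $|\ell_{t+1}|\le B(X_{t+1})$, which is bounded in probability. So (d) is
equivalent to $\ell_{t+1}(\theta)-\ell_{t+1}(\theta')\to0$, and by Lemma
\ref{l:agree} this is equivalent to (b). $\Box$

\medskip
\textsc{Proof of Corollary \ref{cor:entropy}:} By Eq.\ \ref{eq:dom},
$\Pi_t(G_t^c)\to0$, so Lemma \ref{l:cover} applies. For a totally bounded model,
take $G_t=\Theta$. For a sequence, center the balls at its first
$\lfloor e^{\epsilon t}\rfloor$ terms. $\Box$

\subsection{Merging and Generalization Performance}\label{sec:merge}

\textsc{Proof of Theorem \ref{thm:merge}:} Let $F_\theta^{t,m}$ be the forecast
of the single hypothesis $\theta$. For posterior draws under any stable prior,
Lemma \ref{l:agree} gives
$\sum_{j=1}^m[\ell_{t+j}(\theta)-\ell_{t+j}(\theta')]\to0$. By Lemma
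\ref{l:noise}, this stays true when $X_{t+1}^{t+m}$ is replaced by a draw from
$\nu^m$. The forecast densities are at most $e^{bm}$, so
\begin{equation}\label{eq:fore}
\E\|F_\theta^{t,m}-F_{\theta'}^{t,m}\|\to0 .
\end{equation}

For part 1, consider the prior $(\Pi_0+\Pi_0')/2$. Its posterior is
$\bar\Pi_t=w\Pi_t+(1-w)\Pi_t'$, where $w=Z_t/(Z_t+Z_t')$. Adjoin the label of the
component to $\theta$. The chain rule then bounds the information gain by
$\log2+K_t+K_t'$, so the mixture is stable by (c). By convexity,
\[
w(1-w)\|F_\Pi^{t,m}-F_{\Pi'}^{t,m}\|
\le(\bar\Pi_t\otimes\bar\Pi_t)\|F_\theta^{t,m}-F_{\theta'}^{t,m}\|,
\]
which tends to zero by Eq.\ \ref{eq:fore}. This proves part 1.

For part 2, let the density $g$ lie in $[C^{-1},C]$. Then $\Pi_t'\le C^2\Pi_t$,
so $\Pi_0'$ satisfies (b). Also $Z_t'/Z_t=\Pi_t(g)\in[C^{-1},C]$, so part 1
applies. For part 3,
$\|\Pi_t'-\Pi_t\|\le C(\Pi_t\otimes\Pi_t)|g(\theta)-g(\theta')|\to0$ by (b).
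Mixing the same conditional laws against the two posteriors cannot increase their
distance. $\Box$

\medskip
\textsc{Proof of Theorem \ref{thm:predict}:} The predictive density at $X_{t+1}$
is $Z_{t+1}/Z_t=\Pi_t(e^{\ell_{t+1}})$. By Lemma \ref{l:agree} and the envelope
$B$, its logarithm differs from $\Pi_t(\ell_{t+1})$ by $o(1)$ in mean. So it is
enough to show that $\E\ell_{t+1}(\theta)\to\lambda^*$ for a posterior draw.

Fix $j\ge0$, and draw $\theta_j$ from the posterior computed from the shifted
sample $X_{1+j}^{t+j}$. By stationarity and Assumption \ref{a:model},
$|\E\ell_{t+1}(\theta)-\E\ell_{t+1+j}(\theta_j)|\le v_t\beta$. The
log-likelihoods of the two samples differ by at most
\[
\sum_{s=1}^j\big(B(X_s)+B(X_{t+s})\big)+W(X_{j+1}^\infty),
\]
which is bounded in probability. The last part of Lemma \ref{l:agree} therefore
gives $\E\ell_{t+1}(\theta)=\E\ell_{t+1+j}(\theta)+o(1)$.

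Average over $0\le j<m$, and use part 3 of Lemma \ref{l:erg} with $I=[t+1,t+m]$.
This gives $\limsup|\E\ell_{t+1}(\theta)-\E\lambda(\theta)|\le\kappa_m$ for every
$m$, while $\E\lambda(\theta)\to\lambda^*$ by (a). Finally,
$\E\log p(X_{t+1}|X_1^t)$ increases to $h_\nu$ by stationarity, and subtracting
gives the second claim. $\Box$

\subsection{Rate of Concentration}

\textsc{Proof of Theorem \ref{thm:rate}:} Constants depend only on $B$ and $k$.
We may assume that $t>4k$. Since the square root is concave, we may also
condition on the latent variable throughout.

Let $G$ be a sum of at most $t$ functions, each bounded by 1, the $i$th of which
depends only on $X_{i-k}^{i+k}$. From any past, the next $k$ symbols have density
at least $e^{-Bk}$. Continuations of two different pasts can thus be coupled so
that they agree for ever after a time with mean at most $ke^{Bk}$. So the Doob
martingale of $G$ has bounded increments, and $\E e^{a(G-\E G)}\le e^{Ca^2t}$. Now
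let $G$ be indexed by a pair of hypotheses, and let $\bar G$ be its mean for a
fixed pair. Since $D(\Pi_t^{\otimes2}\|\Pi_0^{\otimes2})=2K_t$, Eq.\ \ref{eq:DV}
gives, for posterior draws,
\begin{equation}\label{eq:sub}
\E|G(\theta,\theta')-\bar G(\theta,\theta')|\le CR,\qquad R\equiv\sqrt{t(1+\E K_t)} .
\end{equation}

For $k<i\le t-k$, redraw $X_i$ from its conditional density $q_i$ given the other
observations. This makes an exchangeable pair. The density $q_i$ depends only on
the $2k$ neighbors of $i$, and it is at least $e^{-2B(k+1)}$. The change in
log-likelihood is exactly $\Delta_\theta=\Delta^k_\theta(X_{i-k}^{i+k},y)$ from
Eq.\ \ref{eq:Dr}. Put
\[
G_1=\sum_i\int\psi(\Delta_\theta)\,q_i\,d\nu,\qquad
G_2=\sum_i\int[\psi(\Delta_\theta)-\psi(\Delta_{\theta'})]^2q_i\,d\nu .
\]
Lemma \ref{l:pair} gives $\E G_2\le16\,\E G_1$, and $\bar G_1=0$ by symmetry.
Two uses of Eq.\ \ref{eq:sub} give $\E\bar G_2(\theta,\theta')\le CR$.

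Each window has density at least $e^{-B(2k+1)}$, and $\Delta_\theta$ is bounded.
So $\bar G_2\ge ct\|\Delta^k_\theta-\Delta^k_{\theta'}\|^2_{L^2(\nu^{2k+2})}$.
Appendix \ref{app:ident} shows that this norm is at least $c\,d(\theta,\theta')$,
which proves the upper bound.

For the lower bound, let the data be IID and uniform on
$\Xi=\{1,\ldots,n\}\times\{\pm1\}$, with $\nu$ uniform. Let the prior be uniform
on $\theta\in\{\pm1\}^n$, and let $f_\theta(j,z)=1+\theta_jz/2$. Then
$K_t\le n\log2$, and $d^2$ is a constant times the fraction of coordinates in
which two hypotheses differ. If the signs observed in cell $j$ sum to zero, then
$\theta_j\ne\theta_j'$ with conditional probability $1/2$. They sum to zero with
probability
\[
\frac1{2\pi}\int_{-\pi}^\pi\Big(1-\frac{1-\cos u}n\Big)^tdu\ge\frac1{2\pi}\sqrt{n/t},
\]
since the integrand is non-negative, and at least $1/2$ for $|u|\le\sqrt{n/t}$.
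$\Box$

\subsection{Arbitrary Ergodic Sources}

\textsc{Proof of Theorem \ref{thm:general}:} The redrawn block can be realized as
a function of $X$ and an independent uniform variable. Attach one such variable
to each time, independently. The enlarged process is still stationary and
ergodic. Let $\pi_{\theta,i}$ be $\pi_\theta$ shifted by $i$.

For $k\le i\le t-m-k$ we have $\pi_{\theta,i}-1/2=\psi(\Delta)$, where $\Delta$
is the change in $L_t$ on redrawing $X_{i+1}^{i+m}$. For posterior draws, Lemma
\ref{l:pair} gives
\[
\E(\pi_{\theta,i}-\pi_{\theta',i})^2\le16\,\E(\pi_{\theta,i}-1/2).
\]
Average over $i$. Because the $\pi_\theta$ are bounded, the family
$\{(\pi_\theta-\pi_{\theta'})^2\}$ also has finite bracketing numbers. Applying
the ergodic theorem to the brackets shows that both averages converge in mean,
uniformly over $\theta,\theta'$. On the right the limit is zero, since
$\E\pi_\theta=1/2$ for each fixed $\theta$. On the left it is
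$\|\pi_\theta-\pi_{\theta'}\|^2_{L^2}$. $\Box$

\subsection{Failure of Merging}\label{sec:fail}

The calculation below is that of the low-temperature random energy model
\cite{Derrida,Ruelle}. I use the Poisson limit theorem for null arrays
\cite[ch.\ 16]{Kallenberg}. It says that independent points converge to a Poisson
process if their mean measures converge, and if the largest probability of any
one point falling in a given compact set tends to zero. The law $PD(\alpha,0)$ is
that of the ranked, normalized points of a Poisson process with $u^{-\alpha}$
points above $u$ on average.

\textsc{Proof of Theorem \ref{thm:glass}:} The $L_t(j)$ are IID in $j$. Put
$\alpha=1/\gamma$, $R_j=e^{\alpha L_t(j)}/\E e^{\alpha L_t(1)}$, and
$\zeta_j=(R_j/j)^\gamma$. The posterior weights $w_j$ are proportional to the
$\zeta_j$. Each $R_j$ is a product of $t$ IID non-constant factors of mean one,
so $R_1\to0$. Now
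\[
\E\#\{j:\zeta_j\ge u\}=\E\lfloor u^{-\alpha}R_1\rfloor\le u^{-\alpha}.
\]
The gap in this inequality is at most $\E\min(1,u^{-\alpha}R_1)\to0$. In the same
way, the odd and the even indices each contribute $u^{-\alpha}/2+o(1)$. Also
$\sup_j\Pr(\zeta_j\ge u)\to0$. So the odd and even points converge to independent
Poisson processes on $(0,\infty]$. The expected sum of the points below $u$ is at
most $u^{1-\alpha}/(1-\alpha)$, uniformly in $t$, so the normalized weights
converge as well.

In the limit, with positive probability, an odd index $j$ and an even index both
have weight above $1/3$. The total weight $w$ of the odd indices is then below
$2/3$, and $w_j'-w_j=w_j(1-w)/(1+w)>1/15$. The difference of the two predictive
densities integrates against $r_j$ to $(w_j'-w_j)/2$. Their total variation
distance is therefore at least $1/60$. $\Box$

\emph{Remark:} Assumption \ref{a:pos} cannot be weakened to positivity given the
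past. Let $S_t$ be a stationary nearest-neighbor walk on $\mathbb Z$, which steps
towards 0 with probability $2/3$ and is symmetric at 0. Let $X_t=S_t-S_{t-1}$.
Given the past, each sign has probability at least $1/3$. Put equal prior weights
on two IID hypotheses, with $f(+1)=2/3$ and $f(+1)=1/3$. The posterior odds are
$2^{S_t-S_0}$, and the exponent is bounded in probability. Here (a) and (c) hold,
while (b) and (d) fail.

\emph{Remark:} Convergence in probability cannot be improved to almost-sure
convergence in (b) or (d). With the same two hypotheses and a fair coin, the
prior is stable, but the posterior returns to it infinitely often \cite{Berk}.

\subsection{Application of the Results to the Example}

In the example, $d(g,g')\le\frac12\|g-g'\|_{L^2(\nu^k)}$, and $J(g)$ is half the
excess mean squared prediction error of $g$. By Corollary \ref{cor:entropy},
every prior on the 1-Lipschitz functions is stable. So is every prior on a list
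of trees or networks whose weights decay faster than any power. The posterior
approaches the least prediction error which the prior allows, and learners with
comparable priors merge, although the source never forgets its phase.

To see why the point of concentration must be allowed to depend on the data, keep
only the 1-Lipschitz functions with $g(0)=\pm1$. They form two sets $\Theta_+$
and $\Theta_-$ at positive distance from each other. The map $g\mapsto-g(-\cdot)$
exchanges them, and $X$ has the same law as $-X$. If the prior is invariant under
this map, then $\E\,\Pi_t(\Theta_+)=1/2$ for all $t$. By (b), $\Pi_t(\Theta_+)$
converges in law to a fair coin toss. The learner becomes sure of the sign of
$g(0)$, and so does every learner with a comparable prior, although neither sign
predicts better than the other.

\section{Discussion}

Theorem \ref{thm:main} joins a statement about the unknown source to statements
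about the learner's own calculations. Whether the posterior is finding the best
hypotheses, at the right integrated likelihood, depends on $P$. Whether it has
stopped reacting to single observations can be watched as the data arrive. This
is an asymptotic criterion, and I do not claim a finite-sample test. It also says
nothing about the size of $h(\Theta)$. As the example shows, learners can agree
with great confidence on a matter which was settled by chance.

It was suggested in \cite{Shalizi} that a posterior spread over several wrong
hypotheses might predict better than any one of them. Under the present
assumptions, such diversity disappears whenever (a) holds, and the predictive
risk tends to exactly $h(\Theta)$. In Theorem \ref{thm:glass} diversity does
persist and does help. The proof shows that $t^{-1}\log Z_t$ tends to
$\gamma\log\E(1+r_1/2)^{1/\gamma}$, which exceeds $\lambda^*$. The price is that
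the forecasts never become independent of the prior.

The main limitation is Assumption \ref{a:model}. It allows infinite memory, but
requires memory to fade uniformly over $\Theta$. It therefore excludes the family
of all Markov chains of all orders, which is the example in \cite{Shalizi}.
Assumption \ref{a:pos} also excludes sources with forbidden words, such as the
even process used there. Theorem \ref{thm:general} covers those sources for
chains of any fixed order, but I do not have a characterization when the order is
unbounded. The envelope may be less essential. Appendix \ref{app:iid} shows that,
for IID data and a correct model, (d) characterizes consistency without any
envelope.

\appendix

\section{Stability and Consistency in Schwartz's Setting}\label{app:iid}

Here the data are IID with law $P_1$ and density $p$. Each hypothesis is IID,
with law $F_\theta$ and an arbitrary density $f_\theta$.

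\begin{proposition}
Suppose that $\Pi_0\{\theta:D(P_1\|F_\theta)<\epsilon\}>0$ for every
$\epsilon>0$. Then $\Pi_t\|F_\theta-P_1\|\to0$ if and only if
$\|\Pi_{t+1}-\Pi_t\|\to0$.
\end{proposition}

\textsc{Proof:} Let $\bar F=\Pi_t(F_\theta)$. If $X_{t+1}$ were drawn from
$\bar F$, the conditional mean of $\|\Pi_{t+1}-\Pi_t\|$ would be
$\Pi_t\|F_\theta-\bar F\|$. Drawing it from $P_1$ adds at most $\|P_1-\bar F\|$.
Hence $\E\|\Pi_{t+1}-\Pi_t\|\le3\,\E\,\Pi_t\|F_\theta-P_1\|$.

For the converse, let $D_t$ be the divergence of $P_1^t$ from the prior mixture
of the $F_\theta^t$. Restricting the mixture to a divergence neighborhood and
using Jensen's inequality gives $D_t=o(t)$. Let $A_\theta=\{f_\theta>p\}$, and
let $\hat P_t$ be the empirical distribution. Then
\[
\|F_\theta-P_1\|=(F_\theta-\hat P_t)(A_\theta)+(\hat P_t-P_1)(A_\theta).
\]
The joint law of the data and a posterior draw has divergence $D_t$ from the
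learner's joint law. Under the latter, Hoeffding's bound applies to the first
term. By Eq.\ \ref{eq:DV}, its true mean is at most $\sqrt{D_t/(2t)}$.

By symmetry in the observations, the second term has mean
$\E\,\Pi_t(\mathbf 1\{X_t\in A_\theta\}-P_1(A_\theta))$. This would be zero with
$\Pi_{t-1}$ in place of $\Pi_t$. Therefore
\[
\E\,\Pi_t\|F_\theta-P_1\|\le\sqrt{D_t/(2t)}+2\,\E\|\Pi_t-\Pi_{t-1}\|. \qquad\Box
\]

\section{Recovering a Transition Density from Local Changes}\label{app:ident}

In the setting of Theorem \ref{thm:rate}, I show that
$d(\theta,\theta')\le C\delta$, where
$\delta=\|\Delta^k_\theta-\Delta^k_{\theta'}\|_2$. Norms are taken with respect
to products of $\nu$. The first step is Gordin's martingale decomposition
\cite{Gordin}.

Let the $Y_j$ be IID with law $\nu$. Put
$\phi_j=(\ell^k_\theta-\ell^k_{\theta'})(Y_{j-k}^j)$ and $c=\E\phi_0$, and define
\[
u(Y_{1-k}^0)=\sum_{j=1}^k\big(\E[\phi_j|Y_{\le0}]-c\big),\qquad
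M=\sum_{j=0}^k\big(\E[\phi_j|Y_{\le0}]-\E[\phi_j|Y_{\le-1}]\big).
\]
The quantities $c$, $u$ and $M$ are bounded in terms of $B$ and $k$. Since $M$ is
the conditional mean of $\Delta^k_\theta-\Delta^k_{\theta'}$ given $Y_{\le0}$, we
have $\|M\|_2\le\delta$. Collecting terms gives
\begin{equation}\label{eq:gordin}
\phi_0=c+M+u(Y_{-k}^{-1})-u(Y_{1-k}^0).
\end{equation}

Let $Q$ be the transition operator of $\theta$ on words of length $k$, and put
$g=e^u$. Exponentiate Eq.\ \ref{eq:gordin}, multiply by
$f_{\theta'}(Y_0|Y_{-k}^{-1})\,g(Y_{1-k}^0)$, and integrate over $Y_0$. The
result is $Qg=e^cg\int f_{\theta'}e^M\,d\nu$. Since $f_{\theta'}$ integrates to
one, $\|Qg-e^cg\|_2\le C\delta$.

The kernel $Q^k$ has densities in $[e^{-Bk},e^{Bk}]$, and hence so does the
invariant law $\pi$ of $Q$. Integrating $Qg-e^cg$ against $\pi$ gives
$|c|\le C\delta$. It follows that $\|Qg-g\|_2\le C\delta$, and then that
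$\|Q^kg-g\|_2\le C\delta$.

Because $Q^k(y,\cdot)\ge e^{-2Bk}\pi$, the operator $Q^k$ shrinks mean-zero
functions in $L^2(\pi)$ by a factor of at most $1-e^{-2Bk}$. Hence
$\|g-\pi(g)\|_2\le C\delta$, and so $u$ is within $C\delta$ of a constant in
$L^2$. Eq.\ \ref{eq:gordin} now gives $\|\phi_0\|_2\le C\delta$. Finally,
$d(\theta,\theta')\le e^{B/2}\|\phi_0\|_2$. $\Box$

\end{document}
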